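\documentclass{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\df}[1]{\emph{\textbf{#1}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Luk}{\text{\upshape\L}}
\newcommand{\KF}{\mathsf{K4}}
\newcommand{\SF}{\mathsf{S4}}
\newcommand{\Lin}{\mathsf{Lin}}
\newcommand{\crisp}{\mathrm{c}}
\newcommand{\Room}{\mathrm{Room}}
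\newcommand{\Next}{\mathrm{Next}}
\newcommand{\Step}{\mathrm{Step}}
\newcommand{\Run}{\mathrm{Run}}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\rej}{\mathrm{rej}}
\newcommand{\sz}[1]{\lVert #1\rVert}

\title[Transitive many-valued modal logics]{Validity in transitive many-valued
  modal logics\\ is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Modal logic over transitive frames, with truth values in the \L{}ukasiewicz or
  the product algebra, is known to have an undecidable consequence relation. The
  corresponding question for valid formulas has been left open. In this note we
  show that validity in the many-valued versions of $\KF$ and $\SF$ is
  undecidable over every class of residuated chains which satisfies none of the
  laws $x^n=x^{n+1}$. Over a continuous t-norm other than the minimum, these
  logics are not even recursively axiomatisable. In the \L{}ukasiewicz case they
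  are $\Pi^0_1$-complete, already in one variable, although for crisp frames
  finitely many equations and one infinitary operation generate them.
\end{abstract}

\maketitle

\section{Introduction}

Two lines of work meet in this note. The first one is the decision problem for
modal logics. Classically, the logic $\SF$ of reflexive and transitive frames is
decidable \cite{McK41}, and it is the logic of the interior operator on the real
line \cite{MT44}. If formulas, and possibly also the accessibility relation,
take their values in the unit interval or in another residuated chain (see
\cite{Haj98,BEGR11}), then the picture is less complete. We recall that
\begin{itemize}
\item for the \L{}ukasiewicz connectives, validity over arbitrary frames is
  decidable \cite{Haj05}, and a calculus for crisp frames with one infinitary
  rule is given in \cite{HT13};
\item reasoning from global premises is undecidable \cite{CS13,BDP15}, and
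  global consequence over crisp frames is not recursively enumerable in the
  \L{}ukasiewicz and the product case \cite{Vid22};
\item over transitive frames, Vidal \cite{Vid21} proves that local consequence
  is undecidable for a large family of chains which includes these two cases;
  and
\item the same paper proves that validity over transitive frames is undecidable
  after adding the connective $\Delta$, which sends $1$ to $1$ and every other
  value to $0$.
\end{itemize}
These negative results rest on hypotheses which hold exactly, either as premises
or under $\Delta$. A counterexample to the validity of a $\Delta$-free formula
supplies only a strict inequality, and in the \L{}ukasiewicz case it survives
every sufficiently small perturbation. Whether validity itself is decidable over
transitive frames is left open in \cite{Vid21} and, to our knowledge, has not
been settled since.

The second line of work concerns the algebraic theory of continuous functions on
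compact spaces \cite{Isb82,MR17}. For partially ordered compact spaces, Hofmann,
Neves and Nora \cite{HNN18} remove a condition which is not algebraic, namely
Cauchy completeness, by working only with sequences which are \emph{monotone}
and whose \emph{$n$-th increment is at most $2^{-n}$}. They retract $[0,1]^\N$
onto these sequences, beginning with the running maximum
\[
  \mu\colon[0,1]^\N\longrightarrow[0,1]^\N,\quad
  (u_n)_{n\in\N}\longmapsto(u_0\vee\dots\vee u_n)_{n\in\N}.
\]
This turns the limit into an operation, which they then use to describe
reflexive and transitive Vietoris coalgebras.

Similar sequences appear here, where we remove a different condition, the exact
truth of a premise. We encode a computation by monotone sequences. Along a
linear frame the modality $\Diamond$ is a running maximum, and so it can read
off their next terms. A countermodel follows the computation only approximately;
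however, we choose the scale so that the $n$-th step changes the relative error
by at most a small multiple of $2^{-n}$. One strict inequality then controls a
computation of any length.

In this way we prove that validity over transitive frames is undecidable for
every non-contractive class of residuated chains, with or without reflexivity,
and for crisp as well as for many-valued accessibility
(Theorem~\ref{thm:main}). No Archimedean hypothesis is needed. Among continuous
t-norms, only the minimum leads to recursively enumerable logics
(Corollary~\ref{cor:tnorm}). The \L{}ukasiewicz logics are $\Pi^0_1$-complete,
even in one variable (Theorem~\ref{thm:luk}). Finally, we pass to the algebras
$C(X)$, where one infinitary operation and finitely many equations do generate
the crisp \L{}ukasiewicz logics. From this we deduce that the logic of the real
line is $\Pi^0_1$-complete as well (Corollary~\ref{cor:real}).

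\section{Preliminaries}

In this section we fix the truth values, the frames and the machines used in the
sequel. For background on many-valued logic we refer to \cite{Haj98}.

\begin{definition}
  A \df{residuated chain} is a linearly ordered set $A$ with bottom element $0$
  and top element $1$, together with a commutative monoid structure with unit
  $1$ and an operation $\to$ so that
  \[
    uv\le w\iff u\le v\to w,
  \]
  for all $u,v,w\in A$. A class $\cK$ of residuated chains is
  \df{non-contractive} whenever, for every $n\in\N$, there are $A\in\cK$ and
  $t\in A$ with $t^{n+1}<t^n$.
\end{definition}

Residuated chains are also known as MTL-chains. We identify a chain $A$ with the
class $\{A\}$. Note that $t^{n+1}<t^n$ implies $1=t^0>t>\dots>t^{n+1}$.

\begin{example}\label{ex:tnorm}
  A \df{continuous t-norm} is a residuated chain on the ordered set $[0,1]$
  whose multiplication is continuous. The principal examples are the minimum,
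  the usual product, and the \df{\L{}ukasiewicz chain} $\Luk$ with
  multiplication $u\odot v=\max(0,u+v-1)$ and with $u\to v=\min(1,1-u+v)$. In
  $\Luk$ we also write $\neg u=1-u$ and $u\oplus v=\min(1,u+v)$.

  Every continuous t-norm other than the minimum is non-contractive. Indeed, it
  has an element $u$ with $u^2<u$. Given $n\ge1$, by continuity there is some
  $t$ with $t^n=u$, and $t^{n+1}=t^n$ would imply $u^2=u$.
\end{example}

Formulas are built from variables with $0$, $1$, $\wedge$, $\vee$,
multiplication, $\to$, $\Box$ and $\Diamond$. We abbreviate
$(\varphi\to\psi)\wedge(\psi\to\varphi)$ by $\varphi\leftrightarrow\psi$, and
$\varphi\wedge\Box\varphi$ by $\boxdot\varphi$.

\begin{definition}
  A \df{frame} over $A$ is a non-empty set $W$ of worlds with a map
  $R\colon W\times W\to A$. It is \df{transitive} whenever
  $R(u,v)R(v,w)\le R(u,w)$ for all $u,v,w\in W$, \df{reflexive} whenever
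  $R(w,w)=1$ for all $w\in W$, and \df{crisp} whenever $R$ takes only the values
  $0$ and $1$. A \df{model} on a frame assigns a map $W\to A$ to every formula,
  so that the non-modal connectives are computed pointwise and
  \[
    (\Box\varphi)(w)=\inf_{v\in W}\bigl(R(w,v)\to\varphi(v)\bigr),\qquad
    (\Diamond\varphi)(w)=\sup_{v\in W}R(w,v)\varphi(v).
  \]
  A formula is \df{valid} on a frame whenever it has value $1$ at every world of
  every model on this frame.
\end{definition}

If $A$ is complete or $W$ is finite, then every assignment to the variables
extends to a model. For a transitive frame, we put $R^+(w,w)=1$ and
$R^+(w,v)=R(w,v)$ for $v\neq w$. Then
\begin{equation}\label{eq:plus}
  R^+(u,v)R(v,w)\le R^+(u,w)
  \qquad\text{and}\qquad
  (\boxdot\varphi)(w)\,R^+(w,v)\le\varphi(v).
\end{equation}

We write $\KF(\cK)$ for the set of formulas valid on all transitive frames over
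members of $\cK$, and $\SF(\cK)$ for the set of those valid on all reflexive and
transitive ones. Restricting to crisp frames gives $\KF^\crisp(\cK)$ and
$\SF^\crisp(\cK)$. Furthermore, $\Lin_\le(\cK)$ is the set of formulas valid on
all crisp frames $(\{0,\dots,T\},\le)$, with $T\in\N$, over members of $\cK$.
The set $\Lin_<(\cK)$ is defined likewise with the strict order.

\begin{definition}
  A \df{transitive logic} over $\cK$ is a set of formulas which contains
  $\KF(\cK)$ and is contained in $\Lin_\le(\cK)$ or in $\Lin_<(\cK)$.
\end{definition}

\begin{example}
  The sets $\KF(\cK)$, $\SF(\cK)$, $\KF^\crisp(\cK)$ and $\SF^\crisp(\cK)$ are
  transitive logics over $\cK$. So are the logics of all finite transitive
  frames, of all partial orders, of all linear orders, and of all conversely
  well-founded strict orders.
\end{example}

A \df{machine} has two counters with values in $\N$ and a finite set $Q$ of
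states, among them an initial state $q_0$ and two terminal states $\acc$ and
$\rej$. Every non-terminal state $q$ carries one instruction of the form
\begin{itemize}
\item ``increase counter $i$ by one and go to $q'$'', or
\item ``if counter $i$ is zero, go to $q'$; otherwise decrease it by one and go
  to $q''$'',
\end{itemize}
where $i\in\{1,2\}$. We assume $q',q''\neq q$, which can be arranged by
alternating between two copies of the non-terminal states. The \df{run} of the
machine is the finite or infinite sequence of configurations
$(q_n,c_1(n),c_2(n))$ starting at $(q_0,0,0)$. The machine \df{accepts} if its
run ends in $\acc$, and \df{rejects} if it ends in $\rej$.

\begin{theorem}\label{thm:minsky}
  The set of accepting machines is $\Sigma^0_1$-complete. No decidable set of
  machines contains all rejecting machines and no accepting one.
\end{theorem}
\begin{proof}
  Both assertions are classical for Turing machines on empty input, and Turing
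  machines are effectively simulated by machines with two counters (see
  \cite[Chapter~14]{Min67}).
\end{proof}

\section{Approximate computations}
\label{sec:computations}

In this section we associate with each machine $M$ a formula $\Phi_M$ which
fails on a finite linear order if $M$ accepts, and which is valid on all
transitive frames if $M$ rejects.

We put $c_0(n)=0$ and represent the counters at time $n$ by the three numbers
\[
  a_i(n)=1000\cdot 8^n\cdot 2^{c_i(n)}\qquad(i=0,1,2).
\]
Counter $i$ is zero precisely if $a_i(n)=a_0(n)$, and otherwise
$a_i(n)\ge2a_0(n)$. Let $m^0=(8,8,8)$, with entries indexed by $0,1,2$. Let
$m^{+i}$ and $m^{-i}$ be obtained from $m^0$ by changing entry $i$ to $16$ and
to $4$, respectively. A step of $M$ multiplies $(a_0(n),a_1(n),a_2(n))$
entrywise by $m^{+i}$, $m^{-i}$ or $m^0$, according to whether it increases
counter $i$, decreases it, or leaves both counters unchanged. In particular, the
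three sequences $a_i$ are increasing.

Our variables are $p$, $x_0$, $x_1$, $x_2$ and the states of $M$. For $q\in Q$
and $m\in\{4,8,16\}^3$, we put
\begin{align*}
  \Room&=\bigwedge_{i=0}^2\bigl((x_i^{200}\to x_i^{202})\to x_i\bigr),\\
  \Next(q,m)&=\bigl(x_0^{m_0}x_1^{m_1}x_2^{m_2}\to\Diamond(q\,x_0x_1x_2)\bigr)
  \wedge\bigwedge_{i=0}^2\bigl(\Diamond(q\,x_i^6)\to x_i^{6m_i}\bigr).
\end{align*}
If $q$ carries an instruction of the first kind, then
$\Step_q=\Next(q',m^{+i})$. For an instruction of the second kind,
\[
  \Step_q=\bigl((x_0\to x_i)\wedge\Next(q',m^0)\bigr)\vee
  \bigl((x_i\to x_0^2)\wedge\Next(q'',m^{-i})\bigr).
\]
For the terminal states we put $\Step_\acc=1$ and $\Step_\rej=0$. Finally,
\begin{align*}
  \Run&=q_0\wedge\bigwedge_{i=0}^2(x_i\leftrightarrow p^{1000})\wedge
  \boxdot\bigwedge_{q\in Q}\bigl(q\to(\Room\wedge\Step_q)\bigr),\\
  \Phi_M&=(\Run\to p)\vee(p^{1000}\to p^{1001})\vee
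  \bigl((p\to\boxdot x_0)\to\boxdot x_0\bigr).
\end{align*}
The formula $\Phi_M$ is computable from $M$ and has modal depth at most two. Its
last disjunct is needed only for Section~\ref{sec:interval}.

\begin{proposition}\label{prop:accept}
  Let $\cK$ be non-contractive. If $M$ accepts, then $\Phi_M$ belongs neither to
  $\Lin_\le(\cK)$ nor to $\Lin_<(\cK)$.
\end{proposition}
\begin{proof}
  Let $q_T=\acc$ and $k=202\max_ia_i(T)$, and choose $A\in\cK$ and $t\in A$ with
  $t^{k+1}<t^k$. On $\{0,\dots,T\}$, with either of the two orders, consider the
  model given by
  \[
    p(n)=t,\qquad x_i(n)=t^{a_i(n)},\qquad
    q(n)=\begin{cases}1&\text{if }q=q_n,\\0&\text{otherwise.}\end{cases}
  \]
  For $u=x_i(n)$ we have $u^{201}>u^{202}$, that is,
  $u\nleq u^{200}\to u^{202}$. Since $A$ is a chain, $\Room$ has value $1$
  everywhere.

  Let $n<T$. The maps $x_i^6$ and $x_0x_1x_2$ are decreasing and
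  $q_n\neq q_{n+1}$. Therefore
  \[
    \bigl(\Diamond(q_{n+1}\varphi)\bigr)(n)=\varphi(n+1)
  \]
  whenever $\varphi$ is one of them. Hence $\Next(q_{n+1},m)$ has value $1$ at
  $n$, where $m$ is the multiplier of the step taken at time $n$. If this step
  tests counter $i$, then $x_0(n)=x_i(n)$ in case $c_i(n)=0$, and
  $x_i(n)\le x_0(n)^2$ otherwise. Consequently $\Step_{q_n}(n)=1$. This holds
  also for $n=T$, and we obtain $\Run(0)=1$.

  At the world $0$, the first disjunct of $\Phi_M$ has value $t<1$, and the
  second one is less than $1$ because $t^{1001}<t^{1000}$. With
  $z=(\boxdot x_0)(0)=t^{a_0(T)}$, we have $t\to z\ge t^{a_0(T)-1}>z$, so the
  third one is less than $1$ as well. Therefore $\Phi_M(0)<1$.
\end{proof}

In an arbitrary countermodel, $\Run$ need not have value $1$; we only know that
its value exceeds that of $p$. We therefore use the latter as a unit of
measurement. For an element $t<1$ of a residuated chain $A$, the \df{size} of
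$u\in A$ and the \df{height} of $t$ are
\[
  \sz{u}=\min\{k\in\N\mid t^k\le u\}
  \qquad\text{and}\qquad
  \kappa=\min\{k\in\N\mid t^k=t^{k+1}\},
\]
where $\min\varnothing=\infty$. Below the height, size is additive up to a
bounded error.

\begin{lemma}\label{lem:size}
  The following assertions hold in $A$.
  \begin{enumerate}
  \item If $u\le v$, then $\sz v\le\sz u$. Moreover, $\sz{t^k}=\min(k,\kappa)$,
    and for all $u,v$,
    \[
      \sz{uv}\le\sz u+\sz v\qquad\text{and}\qquad\sz v\le\sz u+\sz{u\to v}.
    \]
  \item $\sz{u_1\cdots u_l}\ge\min(\kappa,\sz{u_1}+\dots+\sz{u_l}-l)$.
  \item If $u=\sup_ju_j$ and $\sz u<\kappa$, then $\sz{u_j}\le\sz u+1$ for some
    $j$.
  \item If $2\le\sz u<\infty$ and $\sz{(u^{200}\to u^{202})\to u}<\sz u$, then
    $\kappa>100\sz u$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The first assertion follows from the definitions and from $u(u\to v)\le v$.

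  For (2), let $k_j$ be natural numbers with $k_j=0$ or $k_j<\sz{u_j}$. Since
  $A$ is a chain, $u_j\le t^{k_j}$. Hence
  $u_1\cdots u_l\le t^{k_1+\dots+k_l}$, and the product has size at least
  $\min(\kappa,k_1+\dots+k_l)$. Now take the supremum over all such $k_j$.

  For (3), put $k=\sz u$. Then $t^{k+1}<t^k\le u$, so $t^{k+1}$ is not an upper
  bound of the $u_j$. Therefore $t^{k+1}<u_j$ for some $j$.

  For (4), put $k=\sz u$, so that $t^k\le u\le t^{k-1}$. If $\kappa\le100k$,
  then $\kappa\le200(k-1)$ and
  \[
    u^{200}\le t^{200(k-1)}=t^{202k}\le u^{202}.
  \]
  Hence $(u^{200}\to u^{202})\to u=u$, contrary to the hypothesis.
\end{proof}

In the sequel we use the first assertion without further mention. The next lemma
shows that, if $\Next(q,m)$ is nearly true at a world, then one single world
carries nearly the right values for all three $x_i$, and this world is nearly
accessible.

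\begin{lemma}\label{lem:step}
  Let $w$ be a world of a model over $A$, put $\xi_i=\sz{x_i(w)}$, and let
  $\theta\ge100$ be an integer. Assume that $\theta\le\xi_i<\infty$ for all $i$
  and that $\sz{\Room(w)}\le\theta-96$. Then $\kappa>100\xi_i$ for all $i$. If,
  moreover, $\sz{\Next(q,m)(w)}\le\theta-96$, then there is a world $w'$ so that
  \[
    \sz{R(w,w')\,q(w')}\le3\theta
    \qquad\text{and}\qquad
    \bigl|\,\sz{x_i(w')}-m_i\xi_i\,\bigr|\le2\theta\quad(i=0,1,2).
  \]
\end{lemma}
\begin{proof}
  The first claim is Lemma~\ref{lem:size}(4). Put $s=\sum_im_i\xi_i$; then
  $s+\theta\le49\max_i\xi_i<\kappa$. By the first conjunct of $\Next(q,m)$, the
  value of $\Diamond(q\,x_0x_1x_2)$ at $w$ has size at most $s+\theta-96$. By
  Lemma~\ref{lem:size}(3), there is a world $w'$ so that, with
  $r=R(w,w')\,q(w')$,
  \[
    \sz{r\,x_0(w')x_1(w')x_2(w')}\le s+\theta-95<\kappa.
  \]
  Put $d=\sz r$ and $\varepsilon_i=\sz{x_i(w')}-m_i\xi_i$. By
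  Lemma~\ref{lem:size}(2), these numbers are finite and
  \begin{equation}\label{eq:upper}
    d+\varepsilon_0+\varepsilon_1+\varepsilon_2\le\theta.
  \end{equation}
  On the other hand, $r\,x_i(w')^6\le(\Diamond(q\,x_i^6))(w)$. Since
  $6m_i\le96$ and $96\xi_i<\kappa$, Lemma~\ref{lem:size}(2) and the remaining
  conjuncts of $\Next(q,m)$ give
  \[
    6m_i\xi_i-96\le\sz{x_i(w)^{6m_i}}\le d+6\sz{x_i(w')}+\theta-96,
  \]
  that is,
  \begin{equation}\label{eq:lower}
    \varepsilon_i\ge-\frac{d+\theta}{6}\qquad(i=0,1,2).
  \end{equation}
  Inserting all three inequalities \eqref{eq:lower} in \eqref{eq:upper} yields
  $d-\frac{d+\theta}{2}\le\theta$, hence $d\le3\theta$. By \eqref{eq:lower}
  again, $\varepsilon_i\ge-\frac23\theta$. Inserting only two of them yields
  $\varepsilon_i\le\theta-d+\frac{d+\theta}{3}\le\frac43\theta$.
\end{proof}

When we iterate this lemma, the bound $\theta$ grows like $4^n$, whereas
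$a_i(n)$ grows at least like $8^n$. The relative errors therefore form sequences
with increments of order $2^{-n}$, and they remain small enough to decide every
test correctly.

\begin{proposition}\label{prop:track}
  Assume that $\Phi_M(w_0)<1$ in a model on a transitive frame over a residuated
  chain. Then $t=p(w_0)<1$ and $M$ does not reject. Moreover, with sizes taken
  relative to $t$ and with $\theta_n=100\cdot4^n$, for every time $n$ of the run
  of $M$ there is a world $w_n$ so that
  \begin{gather}
    \sz{R^+(w_0,w_n)\,q_n(w_n)}\le\theta_n-97,\label{eq:near}\\
    \left|\frac{\sz{x_i(w_n)}}{a_i(n)}-1\right|\le\frac1{10}-\frac{2^{-n}}{20}
    \qquad(i=0,1,2).\label{eq:error}
  \end{gather}
\end{proposition}
\begin{proof}
  All disjuncts of $\Phi_M$ are less than $1$ at $w_0$. The first one gives
  $t<\Run(w_0)$, hence $t<1$ and $\sz{\Run(w_0)}\le1$. The second one gives
  $\kappa>1000$, hence $\sz{t^{1000}}=1000$. It follows that
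  $\sz{q_0(w_0)}\le1$ and $999\le\sz{x_i(w_0)}\le1001$, which proves
  \eqref{eq:near} and \eqref{eq:error} for $n=0$.

  Assume now that $w_n$ satisfies both conditions. We write $a=a_0(n)$ and
  $\xi_i=\sz{x_i(w_n)}$. Then
  \[
    \theta_n\le\tfrac1{10}a<\tfrac9{10}a\le\xi_i<\infty.
  \]
  By \eqref{eq:plus},
  \[
    \Run(w_0)\,R^+(w_0,w_n)\,q_n(w_n)\le(\Room\wedge\Step_{q_n})(w_n).
  \]
  Hence $\Room(w_n)$ and $\Step_{q_n}(w_n)$ have size at most $\theta_n-96$, and
  Lemma~\ref{lem:step} gives $\kappa>100\xi_0$. Since $\sz0\ge\xi_0>\theta_n$
  and $\Step_\rej=0$, we also see that $q_n\neq\rej$. If $q_n=\acc$, there is
  nothing left to prove.

  Let $q_n$ be non-terminal, and let $m$ be the multiplier of the step taken at
  time $n$. We claim that
  \begin{equation}\label{eq:branch}
    \sz{\Next(q_{n+1},m)(w_n)}\le\theta_n-96.
  \end{equation}
  For an instruction of the first kind this has just been shown. Suppose that
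  $q_n$ tests counter $i$. Since the truth values form a chain, one of the two
  disjuncts of $\Step_{q_n}$ has size at most $\theta_n-96$ at $w_n$. If it is
  the first one, then
  \[
    \tfrac9{10}a_i(n)\le\xi_i\le\xi_0+\theta_n\le\tfrac{12}{10}a,
  \]
  so that $a_i(n)<2a$ and $c_i(n)=0$. If it is the second one, then
  Lemma~\ref{lem:size}(2) gives
  \[
    \tfrac{18}{10}a-2\le2\xi_0-2\le\sz{x_0(w_n)^2}\le\xi_i+\theta_n
    \le\tfrac{11}{10}a_i(n)+\tfrac1{10}a.
  \]
  As $a\ge1000$, this excludes $a_i(n)=a$, and so $c_i(n)>0$. In either case the
  disjunct in question is the one which corresponds to the step taken by $M$.
  This proves \eqref{eq:branch}.

  Let $w_{n+1}$ be the world provided by Lemma~\ref{lem:step}. By
  \eqref{eq:plus},
  \[
    R^+(w_0,w_{n+1})\,q_{n+1}(w_{n+1})\ge
    \bigl(R^+(w_0,w_n)\,q_n(w_n)\bigr)\bigl(R(w_n,w_{n+1})\,q_{n+1}(w_{n+1})\bigr),
  \]
  and the right-hand side has size at most
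  $\theta_n-97+3\theta_n=\theta_{n+1}-97$. Finally, from $a_i(n+1)=m_ia_i(n)$ we
  get, for $i=0,1,2$,
  \[
    \left|\frac{\sz{x_i(w_{n+1})}}{a_i(n+1)}-\frac{\sz{x_i(w_n)}}{a_i(n)}\right|
    \le\frac{2\theta_n}{a_i(n+1)}
    \le\frac{200\cdot4^n}{1000\cdot8^{n+1}}=\frac{2^{-n}}{40}.
  \]
  Therefore \eqref{eq:error} holds for $n+1$.
\end{proof}

Putting the two propositions together, we obtain:

\begin{theorem}\label{thm:main}
  Let $\cK$ be a non-contractive class of residuated chains. Then every
  transitive logic over $\cK$ is undecidable, already for formulas of modal
  depth at most two. In particular, $\KF(\cK)$, $\SF(\cK)$, $\KF^\crisp(\cK)$
  and $\SF^\crisp(\cK)$ are undecidable.
\end{theorem}
\begin{proof}
  Let $L$ be a transitive logic over $\cK$. The set $\{M\mid\Phi_M\in L\}$
  contains every rejecting machine by Proposition~\ref{prop:track}, and no
  accepting machine by Proposition~\ref{prop:accept}. Now apply
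  Theorem~\ref{thm:minsky}.
\end{proof}

\begin{remark}
  The theorem applies to the \L{}ukasiewicz chain and to the product t-norm. It
  therefore applies to every class containing one of them, for instance to the
  classes of all MV-chains, of all BL-chains and of all residuated chains. It
  also applies to the class of finite MV-chains. It makes no claim about classes
  which satisfy some law $x^n=x^{n+1}$, nor about symmetric frames.
\end{remark}

\section{The unit interval}
\label{sec:interval}

So far we have said nothing about machines which run forever. In this section we
show that, over a continuous t-norm, their formulas are valid. For the
\L{}ukasiewicz chain this determines the exact complexity.

\begin{proposition}\label{prop:halt}
  If $\Phi_M$ is not valid on some transitive frame over a continuous t-norm,
  then $M$ accepts.
\end{proposition}
\begin{proof}
  We keep the notation of Proposition~\ref{prop:track}; it remains to exclude an
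  infinite run. Suppose that the run is infinite, and put
  $z=(\boxdot x_0)(w_0)$. By \eqref{eq:plus}, $z\,R^+(w_0,w_n)\le x_0(w_n)$.
  Hence, by \eqref{eq:near} and \eqref{eq:error},
  \[
    \sz z\ge\sz{x_0(w_n)}-\theta_n\ge\tfrac8{10}a_0(n)
  \]
  for all $n\in\N$. Therefore $z<t^k$ for all $k\in\N$.

  We claim that $u>z$ implies $tu>z$. Let $e=\inf_kt^k$; by continuity, $te=e$.
  If $u>e$, then $u\ge t^k$ for some $k$, and $tu\ge t^{k+1}>z$. If $u\le e$,
  then $u=ev$ for some $v$ by the intermediate value theorem, and
  $tu=tev=u>z$. This proves the claim. Since $t(t\to z)\le z$, we conclude that
  $t\to z\le z$. But then the last disjunct of $\Phi_M$ has value $1$ at $w_0$,
  a contradiction.
\end{proof}

\begin{theorem}\label{thm:hard}
  Let $A$ be a continuous t-norm other than the minimum. Then every transitive
  logic $L$ over $A$ is $\Pi^0_1$-hard, and hence not recursively enumerable.
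\end{theorem}
\begin{proof}
  By Example~\ref{ex:tnorm} and Propositions~\ref{prop:accept} and
  \ref{prop:halt}, $\Phi_M\in L$ if and only if $M$ does not accept.
\end{proof}

\begin{corollary}\label{cor:tnorm}
  For a continuous t-norm $A$, each of $\KF(A)$, $\SF(A)$, $\KF^\crisp(A)$ and
  $\SF^\crisp(A)$ is recursively enumerable if and only if $A$ is the minimum.
\end{corollary}
\begin{proof}
  Only the case of the minimum remains. Transitivity, reflexivity and crispness
  are expressed by first-order sentences, the last one by
  $\forall u\forall v\,(R(u,v)\vee(R(u,v)\to0))$. Hence the standard translation
  reduces each of the four logics to consequence from a finite theory in
  first-order G\"odel logic over $[0,1]$. This relation coincides with
  provability in a finitary calculus (see \cite[Section~5.3]{Haj98}).
\end{proof}

From now on we work over $\Luk$, where $\Diamond=\neg\Box\neg$. The upper bound
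comes from an approximate form of the classical transitive filtration (see
\cite[Chapter~5]{CZ97}).

\begin{lemma}\label{lem:finite}
  Assume that $\varphi$ is not valid on a transitive frame $(W,R)$ over $\Luk$.
  Then $\varphi$ fails in a model on a finite transitive frame where all values
  are rational. This frame can be chosen reflexive if $(W,R)$ is reflexive, and
  at the same time crisp if $(W,R)$ is crisp.
\end{lemma}
\begin{proof}
  Fix a model on $(W,R)$ where $\varphi$ fails. We eliminate $\Diamond$ and let
  $\Sigma$ be the set of subformulas of $\varphi$. Let $k\ge1$. For $w\in W$ and
  $\psi\in\Sigma$, let $\bar w_\psi$ be the largest multiple of $\frac1k$ not
  exceeding $\psi(w)$. The tuples $\bar w=(\bar w_\psi)_{\psi\in\Sigma}$ form a
  finite set, on which we define
  \[
    S(\bar u,\bar v)=\bigwedge_{\Box\psi\in\Sigma}
    \bigl(\bar u_{\Box\psi}\to(\bar v_\psi\wedge\bar v_{\Box\psi})\bigr).
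  \]
  If $R$ is crisp, we replace all values of $S$ other than $1$ by $0$. In both
  cases $S$ is transitive, and it is reflexive if $R$ is.

  By transitivity of $R$, we have
  $R(u,v)\odot(\Box\psi)(u)\le\psi(v)\wedge(\Box\psi)(v)$. Therefore
  $S(\bar u,\bar v)\ge R(u,v)-\frac1k$; in the crisp case this holds because
  rounding is monotone. Consequently, for $\Box\psi\in\Sigma$,
  \[
    (\Box\psi)(u)-\tfrac1k\le\bar u_{\Box\psi}\le
    \min_{\bar v}\bigl(S(\bar u,\bar v)\to\bar v_\psi\bigr)
    \le(\Box\psi)(u)+\tfrac1k.
  \]
  Give each variable $y\in\Sigma$ the value $\bar w_y$ at $\bar w$, and all
  other variables the value $0$. The binary connectives are non-expansive in
  each argument. Together with the last display, this gives by induction
  \[
    |\psi(\bar w)-\psi(w)|\le\frac{2\ell(\psi)}{k}\qquad(\psi\in\Sigma,\ w\in W),
  \]
  where $\ell(\psi)$ is the number of symbols of $\psi$. For large $k$, the
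  formula $\varphi$ therefore fails in the finite model.
\end{proof}

To reduce the number of variables we use that the running maximum is a
retraction onto the monotone sequences. Several monotone sequences can thus be
interleaved in one variable and recovered by $\Diamond$.

\begin{lemma}\label{lem:one}
  For every transitive logic $L$ over $\Luk$, the set of formulas of $L$ in one
  variable is $\Pi^0_1$-hard.
\end{lemma}
\begin{proof}
  Let $v_0,\dots,v_{k-1}$ be the variables of $\Phi_M$. By McNaughton's theorem
  \cite{McN51}, every continuous piecewise linear map $[0,1]\to[0,1]$ with
  integer coefficients is given by a non-modal formula. This applies to
  \[
    f_{v_j}(y)=\max\bigl(0,\,1-|2ky-2j-1|\bigr)\qquad(0\le j<k).
  \]
  On the interval $[\frac jk,\frac{j+1}k]$, the map $f_{v_j}$ takes every value
  in $[0,1]$ and all the other maps vanish. Let $\Psi_M$ be obtained from
  $\Phi_M$ by the substitution
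  \[
    q\mapsto f_q(y)\quad(q\in Q),\qquad
    v\mapsto\Diamond f_v(y)\quad(v\in\{p,x_0,x_1,x_2\}).
  \]
  If $M$ does not accept, then $\Phi_M\in\KF(\Luk)$ by
  Proposition~\ref{prop:halt}, and hence $\Psi_M\in\KF(\Luk)\subseteq L$.

  If $M$ accepts, take the model of Proposition~\ref{prop:accept}, with either
  order. Immediately after each world $n$ insert four new worlds $n_v$, one for
  each $v\in\{p,x_0,x_1,x_2\}$. Choose $y(n)$ so that $f_{q_n}$ has value $1$,
  and $y(n_v)$ so that $f_v$ has value $v(n)$, in each case with all other maps
  vanishing. Since $p$ is constant and the $x_i$ are decreasing, at an old world
  $n$ we have
  \[
    (\Diamond f_v(y))(n)=\max_{n'\ge n}v(n')=v(n).
  \]
  Thus all substituted formulas take the former values at the old worlds, and
  those substituted for states vanish at the new ones. Hence the instance of
  $\Run$ still has value $1$ at $0$, and the first two disjuncts keep their
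  values. In $\Luk$ the third disjunct of $\Phi_M$ equals $p\vee\boxdot x_0$,
  whose instance has value $t<1$ at $0$. Therefore $\Psi_M\notin L$.
\end{proof}

\begin{theorem}\label{thm:luk}
  The logics $\KF(\Luk)$, $\SF(\Luk)$, $\KF^\crisp(\Luk)$ and $\SF^\crisp(\Luk)$
  are $\Pi^0_1$-complete, and so are their fragments in one variable.
\end{theorem}
\begin{proof}
  By Lemma~\ref{lem:finite}, the complement of each of them is enumerated by
  searching through the finite rational models. Hardness is
  Lemma~\ref{lem:one}.
\end{proof}

\begin{corollary}
  The set of equations satisfied by $[0,1]^\N$, equipped with the pointwise
  \L{}ukasiewicz operations and the running maximum $\mu$, is
  $\Pi^0_1$-complete.
\end{corollary}
\begin{proof}
  The map $\mu$ is the operator $\Diamond$ of the frame $(\N,\ge)$, and the
  value of a formula at $T$ depends only on the worlds $0,\dots,T$. Hence
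  $\varphi=\psi$ is satisfied if and only if $\varphi\leftrightarrow\psi$
  belongs to $\Lin_\le(\Luk)$. This logic is $\Pi^0_1$-hard by
  Theorem~\ref{thm:hard}. It is in $\Pi^0_1$ since, by continuity, a
  countermodel on a finite frame can be chosen rational.
\end{proof}

\section{Transitive Vietoris coalgebras}

By Theorem~\ref{thm:luk}, no effective finitary calculus generates
$\KF^\crisp(\Luk)$ or $\SF^\crisp(\Luk)$. In this last section we follow the
pattern of \cite[Section~4]{HNN18} and add one unary operation to the infinitary
theory of $C(X)$. This does generate the two logics, and it allows us to
transfer our results to topological spaces.

For a compact Hausdorff space $X$, let $C(X)$ be the set of continuous maps
$X\to[0,1]$ with the pointwise \L{}ukasiewicz operations. As negation is
available, limits can be computed with Isbell's operation \cite{Isb82}
\[
  \delta(f_0,f_1,\dots)=\sum_{n=0}^\infty\frac{f_n}{2^{n+1}}.
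\]

\begin{theorem}\label{thm:MR}
  There is a finite set of equations in the \L{}ukasiewicz operations and
  $\delta$ whose models are, up to isomorphism, precisely the algebras $C(X)$
  with $X$ compact Hausdorff.
\end{theorem}
\begin{proof}
  See \cite{MR17}.
\end{proof}

\begin{definition}
  Let $\mathsf T$ be the variety obtained by adding to this theory a unary
  operation $\Box$ subject to
  \begin{gather*}
    \Box1=1,\qquad\Box(x\wedge y)=\Box x\wedge\Box y,\qquad\Box x\le\Box\Box x,\\
    \Box(x\oplus x)=\Box x\oplus\Box x,\qquad\Box(x\odot x)=\Box x\odot\Box x.
  \end{gather*}
  Let $\mathsf T_{\mathrm r}$ be the subvariety defined by $\Box x\le x$.
\end{definition}

The next lemma says that such an operation comes from a relation. It is known in
several versions (see \cite{HT13,HN18,BCM22,AD24}), which identify the algebras
with the duals of Vietoris coalgebras. We include a proof for the equations at
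hand; the use of the two doubling maps is taken from \cite{HT13}.

\begin{lemma}\label{lem:rep}
  Let $(C(X),\Box)$ be in $\mathsf T$. Then there is a transitive relation $R$
  on $X$ so that $(\Box f)(x)=\inf\{f(y)\mid x\mathrel Ry\}$, for all
  $f\in C(X)$ and $x\in X$. If the algebra is in $\mathsf T_{\mathrm r}$, then
  $R$ is reflexive.
\end{lemma}
\begin{proof}
  The composites of $u\mapsto u\oplus u$ and $u\mapsto u\odot u$ are the maps
  \[
    u\longmapsto\min(1,\max(0,2^ku-j))\qquad(0\le j<2^k),
  \]
  which we call ramps. Ramps are monotone and commute with $\Box$. For
  $\alpha<\beta$ in $[0,1]$, some ramp sends $\alpha$ to $0$ and $\beta$ to $1$.

  Put $x\mathrel Ry$ whenever $(\Box g)(x)=1$ implies $g(y)=1$, for all
  $g\in C(X)$. If $x\mathrel Ry$, then $(\Box f)(x)\le f(y)$; otherwise a ramp
  applied to $f$ would contradict the definition of $R$.

  Suppose now that $(\Box f)(x)<\beta<\inf\{f(y)\mid x\mathrel Ry\}$, where the
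  empty infimum is $1$. For every point $y$ of the compact set
  $D=\{y\mid f(y)\le\beta\}$, there is some $g$ with $(\Box g)(x)=1$ and
  $g(y)<1$. Taking a finite meet and applying a ramp, we find a single $g$ with
  $(\Box g)(x)=1$ which vanishes on $D$. Let $\rho$ be a ramp sending
  $(\Box f)(x)$ to $0$ and $\beta$ to $1$. Then $g\le\rho\circ f$, and hence
  $1=(\Box g)(x)\le\rho((\Box f)(x))=0$, a contradiction.

  Finally, let $x\mathrel Ry$ and $y\mathrel Rz$. If $(\Box g)(x)=1$, then
  $(\Box\Box g)(x)=1$, hence $(\Box g)(y)=1$ and $g(z)=1$. Therefore $R$ is
  transitive. If $\Box g\le g$ for all $g$, then $R$ is clearly reflexive.
\end{proof}

\begin{theorem}\label{thm:variety}
  For a formula $\varphi$, the equation $\varphi=1$ holds in $\mathsf T$ if and
  only if $\varphi\in\KF^\crisp(\Luk)$, and it holds in $\mathsf T_{\mathrm r}$
  if and only if $\varphi\in\SF^\crisp(\Luk)$. Consequently, although both
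  varieties are defined by finitely many equations, their $\delta$-free
  equational theories are $\Pi^0_1$-complete.
\end{theorem}
\begin{proof}
  For a crisp transitive frame $(W,R)$, the power $[0,1]^W$ with the operator
  $\Box$ of the frame belongs to $\mathsf T$, and to $\mathsf T_{\mathrm r}$ if
  $R$ is reflexive. Conversely, by Theorem~\ref{thm:MR} and Lemma~\ref{lem:rep},
  every non-trivial algebra in either variety embeds in an algebra of the
  corresponding kind. The last claim follows from Theorem~\ref{thm:luk}.
\end{proof}

For a topological space $X$, the real-valued counterpart of the interior
operator sends an arbitrary map $f\colon X\to[0,1]$ to its \df{lower
  semicontinuous envelope}
\[
  (\Box f)(x)=\sup_{U\ni x\text{ open}}\ \inf_{y\in U}f(y).
\]
We conclude that the completeness theorem of \cite{MT44} carries over to this
operator, whereas decidability does not.

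\begin{corollary}\label{cor:real}
  The equation $\varphi=1$ holds in $[0,1]^\R$, equipped with the pointwise
  \L{}ukasiewicz operations and the lower semicontinuous envelope, if and only
  if $\varphi\in\SF^\crisp(\Luk)$. Hence the equational theory of this algebra
  is $\Pi^0_1$-complete, already in one variable.
\end{corollary}
\begin{proof}
  The envelope is idempotent, lies below the identity, preserves finite meets
  and commutes with monotone continuous maps $[0,1]\to[0,1]$. Hence, with
  $\delta$ defined pointwise, $[0,1]^\R$ belongs to $\mathsf T_{\mathrm r}$, and
  Theorem~\ref{thm:variety} gives one implication.

  Let now $\varphi\notin\SF^\crisp(\Luk)$. By Lemma~\ref{lem:finite}, $\varphi$
  fails at a world $w$ of a finite preordered set $W$. We may discard all worlds
  which are not above $w$. Every such rooted finite preordered set, with the
  upper sets as open sets, is the image of $\R$ under a continuous open map
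  $\pi$ (see \cite{MT44,BG05}). For every open neighbourhood $U$ of $x\in\R$,
  the set $\pi[U]$ contains ${\uparrow}\pi(x)$, with equality for
  $U=\pi^{-1}[{\uparrow}\pi(x)]$. Therefore
  $\Box(f\circ\pi)=(\Box f)\circ\pi$ for all $f\colon W\to[0,1]$. Hence
  $f\mapsto f\circ\pi$ embeds $[0,1]^W$ in $[0,1]^\R$, and $\varphi=1$ fails in
  the latter algebra. The last claim follows from Theorem~\ref{thm:luk}.
\end{proof}

\end{document}
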